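\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sy}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathsf M}
\newcommand{\w}{\mathsf w}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\title{\bfseries Sharp Sobolev inequalities on closed manifolds: admissible powers and curvature invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
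\begin{document}
\maketitle
\begin{abstract}
{\small
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, let $1<p<n$, and let $K_{n,p}$ be the Aubin--Talenti constant. For every $\theta>0$ we give a necessary and sufficient condition for
\[
 \|u\|_{p^*}^\theta\le K_{n,p}^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta,
 \qquad u\in W^{1,p}(M),
\]
to hold with a finite $B$. The condition involves only finitely many local curvature invariants, which depend on $n$ and $p$ alone. This settles the validity question of the AB program for all closed manifolds, all $1<p<n$ and all powers.

Take $\theta=p>2$, and write $S$ and $W$ for the scalar and Weyl curvatures. In dimensions $n\le16$ the inequality holds exactly when $n<3p-2$ or $S\le0$. In dimensions $17\le n\le36$ it is decided by $S$ and one further invariant, $6\Delta S+|W|^2-\Lambda_{n,p}|\Ric|^2$. In every dimension it holds if $|W|^2\le-CS$. This covers all locally conformally flat manifolds with $S\le0$, including those on which the Euclidean isoperimetric inequality fails in every open set.

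The same invariants govern the growth of the best lower-order coefficient as the gradient coefficient decreases to $K_{n,p}^p$. For $n>p^2$ they also give a criterion for the existence of extremizers.
}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a dimension $n\ge2$ and an exponent $1<p<n$, with Sobolev conjugate $p^*=np/(n-p)$. Aubin~\cite{Aubin} and Talenti~\cite{Talenti} computed the smallest constant $K_{n,p}$ in
\begin{equation}\label{eq:euclid}
 \|v\|_{L^{p^*}(\R^n)}\le K_{n,p}\|\nabla v\|_{L^p(\R^n)},
 \qquad v\in\dot W^{1,p}(\R^n).
\end{equation}
Up to multiples, translations and dilations, the only extremizer is $(1+|y|^{p/(p-1)})^{-(n-p)/p}$; see also~\cite{CNV}.

Let $(M,g)$ be a smooth, closed, connected Riemannian $n$-manifold. We call a power $\theta>0$ \emph{admissible} if there is $B<\infty$ with
\begin{equation}\label{eq:main}
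 \|u\|_{p^*}^\theta\le K_{n,p}^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta
 \qquad\text{for all }u\in W^{1,p}(M),
\end{equation}
and we write $\T(M,g,p)$ for the set of admissible powers. The gradient coefficient can never be lowered, and the inequality gets stronger as $\theta$ increases. Deciding when it holds, above all for the natural power $\theta=p$, is the basic question of the A-part of the AB program; see Hebey~\cite[Chapter 4]{Hebey} and Druet--Hebey~\cite{DH}.

The power $\min\{p,2\}$ is always admissible. This is due to Hebey--Vaugon~\cite{HV} for $p=2$ and to Aubin--Li~\cite{AL} and Druet~\cite{Druet99} in general, and it proves a conjecture of Aubin. For $\theta=p>2$ the answer depends on the metric. Denote the scalar, Ricci, Weyl and Riemann curvatures by $S$, $\Ric$, $W$ and $\Rm$. Druet~\cite{Druet98,DruetLecture} showed that the $p$-power inequality fails if $S>0$ somewhere and $n>3p-2$; the borderline $n=3p-2$ was treated on the sphere by Frank--Jin--Wang--Xiong~\cite{FJWX}. The inequality also fails on Ricci-flat, nonflat manifolds when $4<p<\sqrt n$; see~\cite{Druet98} and~\cite[Chapter 4]{Hebey}.

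The positive results for $\theta=p>2$ on general manifolds come from isoperimetric comparison and rearrangement. Aubin--Druet--Hebey~\cite{ADH} obtained the inequality under nonpositive sectional curvature in the dimensions where the Cartan--Hadamard conjecture holds; proofs of that conjecture in all dimensions have recently been announced~\cite{OpenAI,ADNR}. Druet's local isoperimetric inequality~\cite{Druet02} gives it when $S<0$ everywhere. Comparison of this kind does not decide the case $\max S=0$. For example, by a theorem of Cheng~\cite{Cheng}, a scalar-flat open set that satisfies the Euclidean isoperimetric inequality is flat.

On the round sphere, Zhou--Zou~\cite{ZZ} recently found all admissible powers, completing the results of~\cite{Aubin,AL,BPS,FJWX}. They also found the rate at which the lower-order coefficient diverges when $p$ is not admissible. Their proofs rest on spherical rearrangement.

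Here we solve the problem on every closed manifold. Set
\begin{equation}\label{eq:exponents}
 a=\frac{n-p}{p-1},\qquad b=\min\Bigl\{a,\frac np\Bigr\},\qquad
 m=\Bigl\lfloor\frac b2\Bigr\rfloor,\qquad
 \theta_0=\max\Bigl\{p,\frac np\Bigr\},\qquad
 \theta_1=\min\{p^*,\theta_0\}.
\end{equation}
The conditions $n\le p^2$, $a\le p$ and $b=a$ are equivalent. A \emph{local invariant of weight $2\ell$} is a universal linear combination of complete contractions of $\Rm$ and its covariant derivatives that scales like $(\text{length})^{-2\ell}$. In Section~\ref{sec:correctors} we construct local invariants $P_1,\dots,P_m$ of weights $2,\dots,2m$ by solving finitely many linear ordinary differential equations. Their coefficients depend only on $n$ and $p$. For $x\in M$ and $0<\lambda\le1/2$, put
\begin{equation}\label{eq:Phi}
 \Phi(x,\lambda)=\sum_{\ell=1}^mP_\ell(x)\lambda^{2\ell}L_\ell(\lambda),
 \qquad \Phi_*(\lambda)=\max_{x\in M}\Phi(x,\lambda),
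\end{equation}
where $L_\ell=1$ if $2\ell<a$, and $L_\ell=\log(1/\lambda)$ if $2\ell=a$. An empty sum is zero.

Our main theorem says that $\Phi_*$ determines all admissible powers.

\begin{theorem}[Admissible powers on closed manifolds]\label{thm:powers}
For every $(M,g)$ and every $1<p<n$, one has $\T(M,g,p)\subset(0,p^*]$. Let $0<\theta\le p^*$.
\begin{enumerate}[label=(\alph*)]
\item If $\theta\le\theta_0$, then $\theta$ is admissible if and only if $\Phi_*(\lambda)\le C\Gamma_\theta(\lambda)$ for some $C$ and all small $\lambda$, where
\[
 \Gamma_\theta(\lambda)=
 \begin{cases}
 \lambda^\theta,&n>p^2,\\
 \lambda^\theta[\log(1/\lambda)]^{\theta/p},&n=p^2,\\
 \lambda^{(1/\theta-1/p+1/a)^{-1}},&n<p^2.
 \end{cases}
\]
\item If $\theta>\theta_0$, then $\theta$ is admissible if and only if
\[
 \Phi_*(\lambda)\le-c\,\lambda^{\frac{(n-p)\theta}{p(\theta-1)}}
\]
for some $c>0$ and all small $\lambda$.
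\end{enumerate}
\end{theorem}

In particular, no global quantity such as a mass affects the validity of~\eqref{eq:main}. With $\Delta=\dv\nabla$, the first two invariants are
\begin{equation}\label{eq:P12}
 P_1=c_1S,\qquad P_2=c_2\mathcal Q+c_3S^2,\qquad
 \mathcal Q=6\Delta S+|W|^2-\Lambda_{n,p}|\Ric|^2,
\end{equation}
where $c_1,c_2>0$ and $\Lambda_{n,p}$ is given in~\eqref{eq:Lambda}. We can therefore read off $\T$ in several cases.
\begin{itemize}
\item If $g$ is flat, then $\T=(0,\theta_1]$.
\item If $\max S>0$, then $\T$ is the same as on the round sphere, which recovers~\cite[Theorem 1.1]{ZZ}.
\item If $\max S<0$ and $b>2$, the largest admissible power is $\min\{p^*,2p/(3p-n)_+\}$.
\item If $g$ is Ricci-flat but not flat, and $4<p\le\sqrt n$, then $\T=(0,4]$.
\end{itemize}

For the natural power the criterion becomes the following.

\begin{theorem}[The $p$-power inequality]\label{thm:ppower}
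Let $2<p<n$.
\begin{enumerate}[label=(\alph*)]
\item If $n<3p-2$, then $p$ is admissible on every $(M,g)$.
\item Let $n\ge3p-2$, and suppose that $p\le4$ or $n<5p-4$. Then $p$ is admissible if and only if $S\le0$.
\item Let $p>4$ and $n\ge5p-4$, and suppose that $p\le6$ or $n<7p-6$. Then $\Lambda_{n,p}>0$, and $p$ is admissible if and only if
\[
 S\le0\quad\text{and}\quad\mathcal Q\le C\varpi(|S|)\quad\text{on $M$, for some }C.
\]
Here $\varpi(0)=0$ and, with $k=\min\{p,a\}$,
\[
 \varpi(t)=
 \begin{cases}
 1/\log(e+1/t),&n=5p-4,\\
 t^{(p-4)/(p-2)}[\log(e+1/t)]^{2/(p-2)},&n=p^2,\\
 t^{(k-4)/(k-2)},&\text{otherwise}.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) cover every $p>2$ when $n\le16$, and the three parts cover every $p>2$ when $n\le36$. Part (a) can also be deduced from~\cite{Druet02,BPS,AL}, and the necessity in (b) is the obstruction recalled above. In the range of (c), a scalar-flat manifold satisfies the $p$-power inequality exactly when $|W|^2\le\Lambda_{n,p}|\Ric|^2$ everywhere.

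The number of invariants that enter the criterion grows with $p$ and $n$. Our next result controls all of them at once.

\begin{theorem}[A sufficient condition in all dimensions]\label{thm:weyl}
Suppose that $|W|^2\le-C_0S$ on $M$ for some $C_0>0$, with $W=0$ if $n\le3$. Then $(0,\theta_1]\subset\T(M,g,p)$ for every $1<p<n$. In particular, the $p$-power inequality holds for all $1<p<n$ on every closed locally conformally flat manifold with $S\le0$.
\end{theorem}

The hypothesis holds if $S<0$. It also holds under nonpositive sectional curvature, since then $|\Rm|\le C|S|$. So the theorem contains both of the earlier positive results, and its proof uses no isoperimetric comparison. It further applies to the product of $\mathbb S^k$ with a closed hyperbolic $k$-manifold, $k\ge2$. That metric is scalar-flat and locally conformally flat, and by~\cite{Cheng} it violates the Euclidean isoperimetric inequality in every open set.

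We finally consider the lower-order coefficient. For $\varepsilon\ge0$, let $B_\varepsilon\in(0,\infty]$ be the smallest $B$ for which
\[
 \|u\|_{p^*}^p\le(K_{n,p}^p+\varepsilon)\|\nabla u\|_p^p+B\|u\|_p^p
 \qquad\text{for all }u\in W^{1,p}(M).
\]
Let $U$ be the positive multiple of $(1+|y|^{p/(p-1)})^{-(n-p)/p}$ with $\|U\|_{L^{p^*}(\R^n)}=1$. Define
\[
 \M(t)=\begin{cases}1,&n>p^2,\\ \log(e+1/t),&n=p^2,\\ t^{1-p/a},&n<p^2,\end{cases}
 \qquad
 \mathfrak b(\varepsilon)=1+\sup_{\substack{0<\lambda\le1/2\\ \Phi_*(\lambda)\ge\varepsilon}}
 \frac{\Phi_*(\lambda)}{\lambda^p\,\M(\Phi_*(\lambda))},
\]
where the supremum of the empty set is zero.

\begin{theorem}[The second Sobolev constant]\label{thm:second}
Let $1<p<n$.
\begin{enumerate}[label=(\alph*)]
\item There is $C=C(M,g,p)$ such that $C^{-1}\mathfrak b(C\varepsilon)\le B_\varepsilon\le C\,\mathfrak b(\varepsilon/C)$ for all $\varepsilon>0$.
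\item If $n>p^2$, then
\[
 B_0\ge B_*:=\limsup_{\lambda\downarrow0}\frac{\Phi_*(\lambda)}{\lambda^p\|U\|_{L^p(\R^n)}^p}.
\]
If $B_0>B_*$, then $B_0<\infty$, and some nonzero function gives equality in the $p$-power inequality with coefficients $K_{n,p}^p$ and $B_0$.
\end{enumerate}
\end{theorem}

We write $f\asymp h$ when $f/h$ lies between two positive constants. If $\Phi_*\asymp\lambda^k$ with $k<\min\{p,a\}$, part (a) gives $B_\varepsilon\asymp\varepsilon^{1-p/k}/\M(\varepsilon)$ as $\varepsilon\downarrow0$. If $\Phi_*\asymp\lambda^a\log(1/\lambda)$ with $a<p$, it gives $B_\varepsilon\asymp[\log(1/\varepsilon)]^{p/a}$. Thus the four rates of~\cite[Theorem 1.2]{ZZ} hold whenever $\max S>0$, while Ricci-flat metrics have new rates, with $k=4$. Part (b) extends to $p>2$ the alternative that Djadli--Druet~\cite{DD} proved for $p=2$. When $n>p^2$, it produces extremizers under the hypothesis of Theorem~\ref{thm:weyl}, and also whenever $2<p<4$ and $B_0<\infty$, because $B_*\le0$ in both cases.

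The proofs rest on a finite-dimensional reduction. We correct the Talenti function, order by order in the concentration scale $\lambda$, until it solves the Euler--Lagrange equation modulo the directions of symmetry up to order $m$. Its Sobolev deficit is then $\Phi(x,\lambda)+O(\lambda^b)$. Correctors of this kind are familiar from the Yamabe problem~\cite{Brendle,KMS} and from the isoperimetric problem for small volumes~\cite{Nardulli}. For $p\ne2$ the linearized operator is degenerate or singular at the origin and at infinity, and the expansion breaks down at both places. We control it by the single weight $|y|+|y|^{-1}$.

We then show that no competitor improves on the corrected function by more than $O(\lambda^b)$. Euclidean stability alone does not give this, because the correctors already change the deficit at order $\lambda^4$. We need a coercivity estimate that is uniform under perturbations of both the metric and the base function. Its form, and the compactness scheme behind it, follow Figalli--Zhang~\cite{FZ}; see also~\cite{FN}. A Hardy inequality of Orlicz type lets us treat all $p$ together. From~\cite{FJWX,ZZ} we take the idea of keeping the coercive term in order to absorb localization errors and to bound the $L^p$ norm from below. Truncation in height appears in~\cite{MNQ,ZZ}, and the tests with a variable cutoff radius or an added constant are those of~\cite{ZZ}.

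For Theorem~\ref{thm:weyl} we study the quadratic part of $P_\ell$ along scalar-flat conformal deformations. Its sign depends on $p$ through one number. Conformal invariance gives the sign at $p=2$, and two explicit bounds on that number give strict negativity for $p\ge3$.

Section~\ref{sec:prelim} contains the Euclidean estimates, and Section~\ref{sec:reduced} carries out the reduction. Theorems~\ref{thm:powers} and~\ref{thm:second} are proved in Section~\ref{sec:powers}, and Theorems~\ref{thm:ppower} and~\ref{thm:weyl} in Section~\ref{sec:curvature}. The one-dimensional computations are collected in Appendix~\ref{app}.

\section{Preliminaries and coercivity}\label{sec:prelim}

Besides~\eqref{eq:exponents}, we use
\[
 s=p^*,\qquad\kappa=K_{n,p}^p,\qquad\nu=\frac ps,\qquad q=\frac p{p-1},\qquad\beta=\frac{n-p}p.
\]
Thus $a=\beta q$ and $n+a=q(n-1)$. For $u\in W^{1,p}(M)$ we put
\[
 E(u)=\|\nabla u\|_p^p,\qquad\D(u)=\|u\|_s^p-\kappa E(u).
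\]
The letters $c,C$ stand for positive constants that may depend on $(M,g,p)$ and $\theta$, but not on the point $x$ or the scale $\lambda$.

On $\R^n$ we write $r=|y|$, $\omega=y/r$, $\rho=r+r^{-1}$, $\tau=r^q/(1+r^q)$ and $\BB_T=\{r<T\}$. Integrals with no indicated domain are over $\R^n$. We have $U^s=c(1+r^q)^{-n}$ and $\kappa\int|\nabla U|^p=1$, and
\begin{equation}\label{eq:U}
 rU'=-a\tau U,\qquad\kappa|U'|^p=\frac anr^qU^s,\qquad
 -\kappa\Delta_pU=U^{s-1}=\kappa n(1-\tau)\frac{|U'|^{p-1}}r.
\end{equation}
The finite measure $d\mu=(U^s+|\nabla U|^p)\,dy$ satisfies $\mu(\{\rho>T\})\le CT^{-\min\{a,n\}}$. Since $b\le a$ and $b<n$, it follows that
\begin{equation}\label{eq:tail}
 \int\min\{\lambda\rho,1\}^k\,d\mu\le C_k\lambda^b\qquad(k>b,\ 0<\lambda<1).
\end{equation}

The symmetries of~\eqref{eq:euclid} give the functions
\[
 Z_0=U,\qquad Z_i=\partial_iU\quad(1\le i\le n),\qquad Z_{n+1}=\beta U+rU'=(\beta-a\tau)U.
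\]
They satisfy $|Z_i|\le CU$ and are mutually orthogonal in $L^2(U^{s-2}dy)$. We write $\psi\perp Z$ if $\int U^{s-2}Z_i\psi=0$ for $0\le i\le n+1$.

We use two results of Lions~\cite[Theorem I.1 and Lemma I.1]{Lions}. First, a normalized extremizing sequence for~\eqref{eq:euclid} has a subsequence that converges in $\dot W^{1,p}(\R^n)$ after translations and dilations. Second, if $u_j\rightharpoonup u$ in $W^{1,p}(M)$, then along a subsequence, in the sense of weak limits of measures,
\begin{equation}\label{eq:lions}
 \lim|u_j|^sdV=|u|^sdV+\sum_im_i\delta_{x_i},\qquad
 \lim\kappa|\nabla u_j|^pdV\ge\kappa|\nabla u|^pdV+\sum_im_i^\nu\delta_{x_i},
\end{equation}
with at most countably many points $x_i$ and masses $m_i>0$.

\subsection{A Hardy inequality}

For $t\ge0$ and $\psi\in\dot W^{1,p}(\R^n)$, set
\[
 F(t)=(1+t)^{p-2}t^2,\qquad
 \N(\psi)=\int|\nabla U|^pF\Bigl(\frac{|\nabla\psi|}{|\nabla U|}\Bigr)
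 =\int(|\nabla U|+|\nabla\psi|)^{p-2}|\nabla\psi|^2.
\]
Note that $\N(\psi)\to0$ when $\|\nabla\psi\|_p\to0$. The quotient $F(t)/t$ increases to infinity, $tF'(t)\asymp F(t)$, and $F(2t)\le CF(t)$. Hence, for $t,t'\ge0$, $0\le\epsilon\le2$ and $\eta>0$,
\begin{equation}\label{eq:young}
 F'(t)t'\le\eta F(t)+C_\eta F(t'),\qquad
 \epsilon t\le\eta F(t)+C_\eta\epsilon^2,\qquad t^p\le C(1+F(t)).
\end{equation}

\begin{lemma}\label{lem:hardy}
Every $\psi\in\dot W^{1,p}(\R^n)$ satisfies
\begin{align}
 \int F(|\psi|/U)\,d\mu+\int_{\BB_1}r^{-1/2}F(|\psi|/U)\,dy&\le C\N(\psi),\label{eq:hardy}\\
 \|(|\psi|-U)_+\|_s^p&\le C\N(\psi).\label{eq:large}
\end{align}
\end{lemma}

\begin{proof}
We begin with the weight $|\nabla U|^p$. On a ray from the origin, use the variable $t=U(r)$ and put $f(t)=|\nabla\psi|/|\nabla U|$. On almost every ray,
\[
 \frac{|\psi|}U\le\frac1U\int_r^\infty|\nabla\psi|\,dr'=\int_0^1f(\sigma t)\,d\sigma=:Hf(t).
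\]
The measure $|U'|^pr^{n-1}dr$ becomes $v(t)\,dt$, where $v=r^{n-1}|U'|^{p-1}=c\tau^{n/q}$ is nonincreasing in $t$. Let $p_0=\min\{p,2\}$. Because $v$ is nonincreasing, the map $f\mapsto f(\sigma\,\cdot)$ has norm at most $\sigma^{-1/p_0}$ on $L^{p_0}(v\,dt)$. By Minkowski's inequality, $H$ is bounded on this space.

Moreover, $F\asymp\Psi^{p_0}$ for a convex increasing function $\Psi$. One can take $\Psi(t)=t+t^{p/2}$ if $p\ge2$, and $\Psi(t)=\int_0^t\min\{\sigma,1\}^{2/p-1}d\sigma$ if $p<2$. Jensen's inequality gives $\Psi(Hf)\le H(\Psi(f))$. Integrating over all rays, we obtain
\begin{equation}\label{eq:hardy0}
 \int|\nabla U|^pF(|\psi|/U)\le C\N(\psi).
\end{equation}

Since $U^s\le C|\nabla U|^p$ for $r\ge1$, it remains to bound the second term in~\eqref{eq:hardy}. The function $h=F(|\psi|)$ lies in $W^{1,1}(\BB_2)$. Integrating by parts against a cutoff of the vector field $r^{1/2}\omega$ gives
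\[
 \int_{\BB_1}r^{-1/2}h\le C\int_{\BB_2}r^{1/2}|\nabla h|+C\int_{\BB_2\setminus\BB_1}h.
\]
By~\eqref{eq:young}, $r^{1/2}|\nabla h|\le\eta h+C_\eta F(r^{1/2}|\nabla\psi|)$. On $\BB_2$, the function $F(r^{1/2}|\nabla\psi|)$ is at most a constant times the integrand of $\N(\psi)$. For $p\le2$ this holds because $|\nabla U|$ is bounded, and for $p>2$ because $r\le Cr^{2-q}\le C|\nabla U|^{p-2}$. We take $\eta$ small and apply~\eqref{eq:hardy0} on $\BB_2\setminus\BB_1$. This proves~\eqref{eq:hardy}.

Finally, \eqref{eq:euclid}, \eqref{eq:young} and~\eqref{eq:hardy0} give
\[
 \|(|\psi|-U)_+\|_s^p\le C\int_{\{|\psi|>U\}}(|\nabla\psi|^p+|\nabla U|^p)
 \le C\N(\psi)+C\int_{\{|\psi|>U\}}|\nabla U|^p\le C\N(\psi).\qedhere
\]
\end{proof}

\subsection{The linearized operator}

Let $\mathcal A=|\nabla U|^{p-2}(I+(p-2)\omega\otimes\omega)$, and define
\[
 \LL\psi=-\kappa\dv(\mathcal A\nabla\psi)-(s-1)U^{s-2}\psi,\qquad
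 Q(\psi)=\int\bigl(\kappa\mathcal A\nabla\psi\cdot\nabla\psi-(s-1)U^{s-2}\psi^2\bigr).
\]
On $\R^n\setminus\{0\}$ we have $\LL Z_0=(p-s)U^{s-2}Z_0$ and $\LL Z_i=0$ for $i\ge1$. If $Y$ is a spherical harmonic of degree $\ell\ge1$, the equation $\LL\partial_iU=0$ yields
\begin{equation}\label{eq:Lell}
 \LL\bigl(U'f(r)Y(\omega)\bigr)=\kappa|U'|^{p-2}U'(\LL_\ell f)Y,\qquad
 \LL_\ell f=-(p-1)\frac{(\w f')'}{\w}+\frac{d_\ell}{r^2}f,
\end{equation}
where $\w=r^{n-1}|U'|^p$ and $d_\ell=(\ell-1)(\ell+n-1)$.

The first of the next two lemmas is the nondegeneracy of $U$ from~\cite{FN,FZ}, stated for the class of functions that we need. Both are proved in Appendix~\ref{app}.

\begin{lemma}[Nondegeneracy]\label{lem:gap}
Let $\psi\in W^{1,2}_{\rm loc}(\R^n\setminus\{0\})$ be nonzero, with
\[
 \int|\nabla U|^{p-2}|\nabla\psi|^2\,dy+\int(\psi/U)^2\,d\mu<\infty.
\]
If $\psi\perp Z$, then $Q(\psi)>0$.
\end{lemma}

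For an integer $k\ge0$, let $\Sy_k$ be the space of finite sums of products $f(r)Y(\omega)$ of the following kind. The factor $Y$ is a polynomial, $f$ is smooth on $(0,\infty)$, and there are $f_*\in\R$ and $\epsilon>0$ such that, for every $i\ge0$,
\[
 (r\partial_r)^if=O(r^{-k})\quad(r\to0),\qquad
 (r\partial_r)^i(f-f_*r^k)=O(r^{k-\epsilon})\quad(r\to\infty).
\]
We use the same notation for vectors and matrices with entries in $\Sy_k$. Elements of $\Sy_k$ are $O(\rho^k)$. We have $\Sy_k\subset\Sy_{k+1}$, $\Sy_k\Sy_l\subset\Sy_{k+l}$ and $r\nabla\Sy_k\subset\Sy_k$. Also $\tau,\omega\in\Sy_0$, and $\Sy_k$ contains the homogeneous polynomials of degree $k$. Put
\[
 \mathcal C_k=\{\varphi:\varphi/U\in\Sy_k,\ \nabla\varphi/|\nabla U|\in\Sy_k\},\qquad
 \mathcal H_k=r^{-1}|\nabla U|^{p-1}\Sy_k.
\]
By~\eqref{eq:U}, $\mathcal H_k$ contains both $U^{s-1}\Sy_k$ and $\dv(|\nabla U|^{p-1}\Sy_k)$.

\begin{lemma}[Solvability]\label{lem:solve}
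For $2\le k\le m$ there is a linear, $O(n)$-equivariant map $h\mapsto\varphi$ from $\mathcal H_k$ to $\mathcal C_k$ such that $\varphi\perp Z$ and
\[
 \LL\varphi-h\in\operatorname{span}\{U^{s-2}Z_i:0\le i\le n+1\}\qquad\text{on }\R^n\setminus\{0\}.
\]
\end{lemma}

\subsection{Coercivity near a Talenti function}

For a measurable field $G$ of symmetric matrices uniformly close to $I$, write $|\xi|_G^2=G^{-1}\xi\cdot\xi$ and $J_G=\sqrt{\det G}$, and set
\[
 \D_G(v)=\Bigl(\int|v|^sJ_G\Bigr)^\nu-\kappa\int|\nabla v|_G^pJ_G.
\]

\begin{proposition}[Uniform coercivity]\label{prop:coercive}
There are $\delta\in(0,1/4)$ and $c>0$, depending only on $n,p$, with the following property. Suppose that
\begin{equation}\label{eq:close}
 |G-I|\le\delta,\qquad|V-U|\le\delta U,\qquad|\nabla V-\nabla U|\le\delta|\nabla U|\qquad\text{a.e.}
\end{equation}
Then every $\psi\in\dot W^{1,p}(\R^n)$ with $\psi\perp Z$ and $\N(\psi)\le\delta$ satisfies
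\[
 \D_G(V+\psi)\le\D_G(V)+\D_G'(V)\psi-c\,\N(\psi).
\]
\end{proposition}

\begin{proof}
Otherwise there are $G_j,V_j,\psi_j$ that violate the conclusion with $\delta=c=1/j$. Put $t_j^2=\N(\psi_j)$, so that $0<t_j\to0$. We have $F(t)\ge t^2$ if $p\ge2$, and $F(t/t_j)\le F(t)/t_j^2$ if $p<2$. Hence, by~\eqref{eq:hardy}, $\psi_j/t_j$ is bounded in $W^{1,p_0}_{\rm loc}(\R^n\setminus\{0\})$ and $\psi_j/(t_jU)$ is bounded in $L^{p_0}(\mu)$, where $p_0=\min\{p,2\}$. After passing to a subsequence, $\psi_j/t_j$ converges weakly and almost everywhere to a function $\psi\perp Z$.

The functions $f_j=t_j^{-2}F(|\psi_j|/U)$ tend to $(\psi/U)^2$ almost everywhere, so $\psi/U\in L^2(\mu)$ by Fatou's lemma. By~\eqref{eq:young} and~\eqref{eq:hardy} they are bounded in $W^{1,1}_{\rm loc}(\R^n\setminus\{0\})$, and so they converge in $L^1_{\rm loc}(\R^n\setminus\{0\})$. Since $U^s=o(r^{-1/2})$ at zero and $U^s=o(|\nabla U|^p)$ at infinity, \eqref{eq:hardy} upgrades this to convergence in $L^1(U^sdy)$.

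Consider the remainder $|V_j+\psi_j|^s-V_j^s-sV_j^{s-1}\psi_j$. By~\eqref{eq:large}, its integral over $\{|\psi_j|>2U\}$ is $O(t_j^{2s/p})=o(t_j^2)$. On the complement it lies between $0$ and $Ct_j^2U^sf_j$. Dominated convergence, with these $L^1$-convergent majorants, shows that its integral against $J_{G_j}$ is
\[
 t_j^2\Bigl(\frac{s(s-1)}2\int U^{s-2}\psi^2+o(1)\Bigr).
\]
Let $R_j(y,\xi)$ be $t_j^{-2}$ times the first-order Taylor remainder of $|\cdot|_{G_j}^pJ_{G_j}$ at $\nabla V_j(y)$, with increment $t_j\xi$. Since $t\mapsto t^\nu$ is concave, our assumption implies
\begin{equation}\label{eq:limsup}
 \limsup_{j\to\infty}\kappa\int R_j(y,\nabla\psi_j/t_j)\,dy\le\frac{p(s-1)}2\int U^{s-2}\psi^2.
\end{equation}
The elementary bound $|X+\xi|^p-|X|^p-p|X|^{p-2}X\cdot\xi\ge c(|X|+|\xi|)^{p-2}|\xi|^2$ shows that the left side is positive. Thus $\psi\ne0$.

Each $R_j$ is nonnegative and convex in $\xi$. It converges to $\frac p2\mathcal A\xi\cdot\xi$ together with its $\xi$-gradient, uniformly when $\rho$ and $|\xi|$ stay bounded. On the set $\{\rho\le T,\ |\nabla\psi|\le T\}$ we bound $R_j$ from below by its tangent plane at $\xi=\nabla\psi$ and use weak convergence. Letting $T\to\infty$, we see that the left side of~\eqref{eq:limsup} is at least $\frac p2\kappa\int\mathcal A\nabla\psi\cdot\nabla\psi$. Hence $Q(\psi)\le0$, which contradicts Lemma~\ref{lem:gap}.
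\end{proof}

\section{The reduced deficit}\label{sec:reduced}

\subsection{Correctors and curvature invariants}\label{sec:correctors}

Fix $x\in M$ and an orthonormal frame at $x$. In normal coordinates the metric has a Taylor series $I+\sum_{k\ge2}g_k(y)$. By the Gauss lemma, $g_k$ lies in the space $\mathcal G_k$ of symmetric matrices $h(y)$ of homogeneous polynomials of degree $k$ with $h(y)y=0$. We give $g_k$ the weight $k$. By Weyl's invariant theory, the local invariants of weight $2\ell$ are the $O(n)$-invariant polynomials of weight $2\ell$ in the $g_k$.

Given functions $\varphi_k\in\mathcal C_k$ with $\varphi_k\perp Z$, consider the formal series in $\lambda$
\[
 \mathbf G=I+\sum_{k\ge2}\lambda^kg_k,\qquad\mathbf V=U+\sum_{k=2}^m\lambda^k\varphi_k.
\]
Since $U$ and $\nabla U$ do not vanish on $\R^n\setminus\{0\}$, we can expand
\begin{equation}\label{eq:formal}
 \mathbf V^sJ_{\mathbf G}=U^s\sum_{k\ge0}\lambda^k\sigma_k,\qquad
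 |\nabla\mathbf V|_{\mathbf G}^pJ_{\mathbf G}=|\nabla U|^p\sum_{k\ge0}\lambda^ke_k,
\end{equation}
with $\sigma_k,e_k\in\Sy_k$. Put $\mathbf A=\sum_{k\le b}\lambda^k\int U^s\sigma_k$. These integrals converge, because $b<\min\{n,a+q\}$. The formal Euler--Lagrange expression is
\[
 \mathbf A^{\nu-1}\mathbf V^{s-1}J_{\mathbf G}
 +\kappa\dv\bigl(J_{\mathbf G}|\nabla\mathbf V|_{\mathbf G}^{p-2}\mathbf G^{-1}\nabla\mathbf V\bigr)
 =\sum_{k\ge2}\lambda^k\mathcal E_k.
\]
For $k\le m$ we have $\mathcal E_k=h_k-\LL\varphi_k$, where $h_k\in\mathcal H_k$ depends only on $g_2,\dots,g_k$ and $\varphi_2,\dots,\varphi_{k-1}$. We define $\varphi_k$ recursively by applying Lemma~\ref{lem:solve} to $h_k$. Then
\begin{equation}\label{eq:solved}
 \mathcal E_k\in\operatorname{span}\{U^{s-2}Z_i\}\qquad(2\le k\le m).
\end{equation}

By induction, $\varphi_k$, $\sigma_k$ and $e_k$ are $O(n)$-equivariant polynomials of weight $k$ in $g_2,\dots,g_k$. All estimates on them are therefore uniform in $x$ and in the frame. Equivariance under $-I$ shows that they are odd functions of $y$ when $k$ is odd.

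For $1\le\ell\le m$, we define
\begin{equation}\label{eq:Pdef}
 P_\ell=
 \begin{cases}
 \displaystyle[\lambda^{2\ell}]\mathbf A^\nu-\kappa\int|\nabla U|^pe_{2\ell},&2\ell<a,\\[2ex]
 \displaystyle-\lim_{T\to\infty}\frac\kappa{\log T}\int_{\BB_T}|\nabla U|^pe_{2\ell},&2\ell=a,
 \end{cases}
\end{equation}
where $[\lambda^{2\ell}]$ extracts a Taylor coefficient. In the second case, the definition of $\Sy_a$ gives the more precise statement
\begin{equation}\label{eq:logterm}
 \kappa\int_{\BB_T}|\nabla U|^pe_a=-P_\ell\log T+O(1)\qquad(T\ge1).
\end{equation}
Each $P_\ell$ is a local invariant of weight $2\ell$.

\subsection{Approximate extremizers}

Let $R>0$ be small, with $8R$ below the injectivity radius. For $x\in M$ and $\lambda>0$, let $G=G_{x,\lambda}$ be the matrix $(g_{ij}(\lambda y))$ of the metric in normal coordinates at $x$ when $r<4R/\lambda$, and let $G=I$ elsewhere. If $u$ is supported in $B(x,4R)$, set
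\[
 u^{x,\lambda}(y)=\lambda^\beta u(\exp_x\lambda y)\qquad(r<4R/\lambda)
\]
and extend it by zero. Then $\D(u)=\D_G(u^{x,\lambda})$. We fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{proposition}[Reduction]\label{prop:reduction}
One can fix $R$ and $c_0>0$ so that the following holds for all small $\lambda$, uniformly in $x$ and the frame. There is a function $V=V_{x,\lambda}$ with $V-U\perp Z$ such that $(G,V)$ satisfies~\eqref{eq:close} and
\begin{equation}\label{eq:energy}
 \D_G(V)=\Phi(x,\lambda)+O(\lambda^b).
\end{equation}
For all $\psi\in\dot W^{1,p}(\R^n)$ with $\psi\perp Z$ and $\N(\psi)\le\delta$,
\begin{equation}\label{eq:reduction}
 \D_G(V+\psi)\le\Phi(x,\lambda)+C\lambda^b-c_0\N(\psi).
\end{equation}
As $\lambda\to0$, $V\to U$ almost everywhere and in $\dot W^{1,p}(\R^n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Let $\zeta=\sum_{k=2}^m\lambda^k\varphi_k/U$ and $\Omega=\{\lambda/R\le r\le R/\lambda\}$. On the larger annulus $\lambda/(2R)\le r\le2R/\lambda$ we have $\lambda\rho\le4R$ and
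\begin{equation}\label{eq:zeta}
 |\zeta|\le C(\lambda\rho)^2,\qquad|\nabla\zeta|\le C(\lambda\rho)^2|\nabla U|/U,
\end{equation}
with $C$ independent of $R$. Let $\bar\zeta$ be the mean of $\zeta$ on the sphere $r=\lambda/R$, and set
\[
 \tilde\zeta=
 \begin{cases}
 \bar\zeta+\chi(\lambda/(Rr))(\zeta-\bar\zeta),&r<\lambda/R,\\
 \chi(\lambda r/R)\zeta,&r\ge\lambda/R.
 \end{cases}
\]
On the inner transition annulus, $|\zeta-\bar\zeta|\le CR^2r|\nabla U|/U$ by~\eqref{eq:zeta}. On the outer one, $1/r\le C|\nabla U|/U$. Hence $|\tilde\zeta|\le CR^2$ and $|\nabla\tilde\zeta|\le CR^2|\nabla U|/U$ everywhere. Also $|G-I|\le CR^2$. We now fix $R$ so that $G$ and $U(1+\tilde\zeta)$ satisfy~\eqref{eq:close} with $\delta/2$ in place of $\delta$.

Since $U\zeta\perp Z$ and $m<b$, the numbers $\alpha_i=\int U^{s-1}Z_i\tilde\zeta$ satisfy
\[
 |\alpha_i|\le C\int_{\R^n\setminus\Omega}(\lambda\rho)^m\,d\mu\le C\lambda^b.
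\]
Choose $Z_i^*\in C_c^\infty(\{1<r<2\})$ with $\int U^{s-2}Z_iZ_l^*=\delta_{il}$, and put $V=U(1+\tilde\zeta)-\sum_i\alpha_iZ_i^*$. Then $V-U\perp Z$, and~\eqref{eq:close} holds for small $\lambda$. The convergence $V\to U$ follows from~\eqref{eq:zeta} and dominated convergence.

\emph{Step 2: the deficit of $V$.} The quotients $V^sJ_G/U^s$ and $|\nabla V|_G^pJ_G/|\nabla U|^p$ are bounded on $\R^n$. They are smooth functions of $G$, $V/U$ and $\nabla V/|\nabla U|$ in the range~\eqref{eq:close}. By Taylor's theorem, on $\Omega$ they differ from $\sum_{k\le b}\lambda^k\sigma_k$ and $\sum_{k\le b}\lambda^ke_k$ by $O((\lambda\rho)^{\lfloor b\rfloor+1}+\lambda^b)$. By~\eqref{eq:tail}, these errors and the region outside $\Omega$ contribute $O(\lambda^b)$ to the mass and to the energy.

The terms with odd $k$ have zero integral over $\Omega$. Each remaining integral over $\Omega$ can be extended to $\R^n$ at a cost $O(\lambda^b)$, except the energy term with $k=a$, to which we apply~\eqref{eq:logterm}. We obtain $\int V^sJ_G=\mathbf A+O(\lambda^b)$ and~\eqref{eq:energy}.

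\emph{Step 3: the first variation.} Write $p^{-1}\D_G'(V)\psi=\int(f\psi-X\cdot\nabla\psi)$, where
\[
 f=\Bigl(\int V^sJ_G\Bigr)^{\nu-1}V^{s-1}J_G,\qquad X=\kappa J_G|\nabla V|_G^{p-2}G^{-1}\nabla V.
\]
Everywhere, $|f|\le CU^{s-1}$ and $|X|\le C|\nabla U|^{p-1}$. Put $\epsilon=\min\{\lambda\rho,1\}^{m+1}+\lambda^{b/2}$. Since $2m+2>b$, \eqref{eq:tail} gives $\int\epsilon^2d\mu\le C\lambda^b$. On $\Omega$, the functions $f$ and $X$ differ from their formal expansions through order $m$ by $O(\epsilon U^{s-1})$ and $O(\epsilon|\nabla U|^{p-1})$.

Let $\chi_\lambda=\chi(2\lambda r/R)\chi(2\lambda/(Rr))$. It is supported in $\Omega$, it satisfies $|\nabla\chi_\lambda|\le C/r$, and $\epsilon\ge c$ wherever $\chi_\lambda\ne1$. We split $\psi=\chi_\lambda\psi+(1-\chi_\lambda)\psi$. Tested against $\chi_\lambda\psi$, the formal expansions contribute
\[
 \sum_{k=2}^m\lambda^k\int\mathcal E_k\chi_\lambda\psi=-\sum_{k=2}^m\lambda^k\int\mathcal E_k(1-\chi_\lambda)\psi,
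\]
by~\eqref{eq:solved} and $\psi\perp Z$; here $|\mathcal E_k|\le CU^{s-1}$. For $(1-\chi_\lambda)\psi$ we use only the pointwise bounds on $f$ and $X$. The terms containing $\nabla\chi_\lambda$ are controlled by the inequality $r^{-1}U|\nabla U|^{p-1}\le C(U^s+|\nabla U|^p)$, which follows from~\eqref{eq:U}. Altogether,
\[
 |\D_G'(V)\psi|\le C\int\epsilon\,\frac{|\nabla\psi|}{|\nabla U|}\,|\nabla U|^p\,dy+C\int\epsilon\,\frac{|\psi|}U\,d\mu.
\]
By~\eqref{eq:young} and~\eqref{eq:hardy}, this is at most $\eta\N(\psi)+C_\eta\lambda^b$ for any $\eta>0$. Proposition~\ref{prop:coercive} and~\eqref{eq:energy} now give~\eqref{eq:reduction}.
\end{proof}

For $1\le T\le R/\lambda$, define the test function $u=u_{x,\lambda,T}$ on $M$ by $u^{x,\lambda}=\chi(r/T)V_{x,\lambda}$. By~\eqref{eq:close}, the cutoff changes the mass and the energy by $O(T^{-a})$. Hence $\|u\|_s\to1$ as $T\to\infty$, and
\begin{equation}\label{eq:test}
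 \D(u)=\Phi(x,\lambda)+O(\lambda^b+T^{-a}),\qquad
 \|u\|_p^p\le C\lambda^p\M(T^{-a}),\qquad
 \int_Mu^{s-1}dV\ge c\lambda^\beta.
\end{equation}
The last two bounds follow by scaling, since $n-ap=p-a$ and $\beta s=n$.

\begin{corollary}\label{cor:test}
There is $C_1$ such that, if $\lambda$ is small and $t=\Phi_*(\lambda)\ge C_1\lambda^b$, then some $u\in W^{1,p}(M)$ satisfies
\[
 \|u\|_s=1,\qquad\D(u)\ge t/4,\qquad\|u\|_p^p\le C\lambda^p\M(t).
\]
\end{corollary}

\begin{proof}
Choose $x$ with $\Phi(x,\lambda)=t$. Take $T^{-a}=ct$, with $c$ so small that the error $O(T^{-a})$ in~\eqref{eq:test} is at most $t/4$. If $C_1$ is large, the error $O(\lambda^b)$ is also at most $t/4$, and $T\le R/\lambda$ because $b\le a$. As $\lambda\to0$ we have $t\to0$ and $T\to\infty$. It remains to normalize $u_{x,\lambda,T}$.
\end{proof}

\subsection{Concentrating sequences}

We next obtain the matching upper estimates for arbitrary functions on $M$.

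\begin{proposition}[Deficit of a concentrating sequence]\label{prop:sequence}
Let $u_j\in W^{1,p}(M)$ satisfy $\|u_j\|_s=1$, $D_j=\D(u_j)\ge0$ and $z_j=\|u_j\|_p\to0$. Along a subsequence, $D_j\to0$ and there are positive numbers $\lambda_j\to0$ and $\N_j\to0$ such that
\begin{align}
 (1+o(1))D_j+c\,\N_j&\le\Phi_*(\lambda_j)+C(\lambda_j^b+z_j\lambda_j^\beta+z_j^s),\label{eq:master}\\
 z_j^p&\ge c\lambda_j^p\,\M(\N_j).\label{eq:masslower}
\end{align}
If $n>p^2$, then also $z_j^p\ge(1+o(1))\lambda_j^p\|U\|_p^p$.
\end{proposition}

\begin{proof}
We may assume $u_j\ge0$. The weak limit is zero, so~\eqref{eq:lions} gives $\sum m_i=1\ge\sum m_i^\nu$. There is therefore a single atom $x_0$, and both $u_j^sdV$ and $\kappa|\nabla u_j|^pdV$ converge to $\delta_{x_0}$. In particular $D_j\to0$.

\emph{Step 1: localization.} Let $A$ be a large constant, to be fixed in Step 3. Set
\[
 v_j=(u_j-Az_j)_+,\qquad w_j=\chi(d(x_0,\cdot)/R)\,v_j,\qquad O=M\setminus\overline{B(x_0,R)},
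\]
and write $I_j=\int_O|\nabla v_j|^pdV$ and $I_j'=\int_O|\nabla w_j|^pdV$. Then $I_j\to0$. The set $\{v_j>0\}$ has volume at most $A^{-p}$, so $v_j$ vanishes on half of the connected smooth domain $O$. The Sobolev--Poincar\'e and H\"older inequalities give
\[
 \|v_j\|_{L^s(O)}^p\le CI_j,\qquad\|v_j\|_{L^p(O)}^p\le CA^{-p^2/n}I_j,
\]
with $C$ independent of $A$. Consequently $I_j'\le(1+\eta_A)I_j$, where $0<\eta_A\to0$ as $A\to\infty$.

We have $u_j\le v_j+Az_j$, and $v_j=w_j$ outside $O$. Therefore
\[
 1-\|w_j\|_s^p\le1-\|w_j\|_s^s\le Cz_j\int_Mw_j^{s-1}dV+Cz_j^s+CI_j^{s/p}.
\]
Also $E(u_j)\ge E(v_j)=E(w_j)+I_j-I_j'$. For large $j$,
\[
 \kappa(I_j'-I_j)+CI_j^{s/p}\le\kappa\bigl(I_j'-(1-\eta_A)I_j\bigr)\le2\kappa\eta_AI_j'.
\]
These three estimates give
\begin{equation}\label{eq:localize}
 D_j\le\D(w_j)+2\kappa\eta_AI_j'+Cz_j\int_Mw_j^{s-1}dV+Cz_j^s.
\end{equation}

\emph{Step 2: center and scale.} We have $\|w_j\|_s\to1$ and $\kappa E(w_j)\le1+o(1)$, and both densities concentrate at $x_0$. In normal coordinates at $x_0$, the $w_j$ thus form an extremizing sequence for~\eqref{eq:euclid}. Along a subsequence there are $y_j\to0$ and $\lambda_j'\to0$ such that $(\lambda_j')^\beta w_j(\exp_{x_0}(y_j+\lambda_j'y))\to U$ in $\dot W^{1,p}(\R^n)$.

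Extend the frame at $x_0$ to a smooth orthonormal frame nearby. For $(\xi,t)$ in the unit ball of $\R^n\times\R$, put $x=\exp_{x_0}(y_j+\lambda_j'\xi)$ and $\lambda=e^t\lambda_j'$. The maps
\[
 y\mapsto\frac{\exp_{x_0}^{-1}\exp_x(\lambda y)-y_j}{\lambda_j'}
\]
are uniformly bi-Lipschitz on $\BB_{4R/\lambda}$, and they converge in $C^1_{\rm loc}$ to $\xi+e^ty$. Hence $w_j^{x,\lambda}\to e^{\beta t}U(\xi+e^t\,\cdot)$ in $\dot W^{1,p}(\R^n)$, uniformly in $(\xi,t)$. The continuous maps
\[
 (\xi,t)\mapsto\Bigl(\int U^{s-2}Z_i\,w_j^{x,\lambda}\Bigr)_{1\le i\le n+1}
\]
therefore converge uniformly. Their limit vanishes at the origin, and its differential there is the Gram matrix of $Z_1,\dots,Z_{n+1}$, which is invertible. By degree theory they have zeros $(\xi_j,t_j)\to0$.

Let $x_j,\lambda_j$ be the corresponding center and scale, and put $\alpha_j=\int U^{s-1}w_j^{x_j,\lambda_j}$. Since $V_{x_j,\lambda_j}-U\perp Z$, we can write
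\begin{equation}\label{eq:decomp}
 w_j^{x_j,\lambda_j}=\alpha_j(V_{x_j,\lambda_j}+\psi_j),\qquad
 \alpha_j\to1,\qquad\psi_j\perp Z,\qquad\|\nabla\psi_j\|_p\to0.
\end{equation}
Set $\N_j=\N(\psi_j)$. It tends to zero, and it is positive because the left side of~\eqref{eq:decomp} has compact support.

\emph{Step 3: the deficit.} By~\eqref{eq:reduction},
\[
 \D(w_j)\le\alpha_j^p\bigl(\Phi_*(\lambda_j)+C\lambda_j^b-c_0\N_j\bigr).
\]
In the rescaled coordinates, points of $O$ have $r>R/(2\lambda_j)$. So~\eqref{eq:young} gives $I_j'\le C_2(\lambda_j^a+\N_j)$ for large $j$. Neither $c_0$ nor $C_2$ depends on $A$, and we fix $A$ so that $2\kappa\eta_AC_2\le c_0/2$.

Next, $w_j^{x_j,\lambda_j}\le CU+C(|\psi_j|-U)_+$ and $U^{s-1}\in L^1(\R^n)$. By scaling, H\"older's inequality on $M$ and~\eqref{eq:large},
\[
 z_j\int_Mw_j^{s-1}dV\le Cz_j\lambda_j^\beta+Cz_j\N_j^{(s-1)/p}\le C(z_j\lambda_j^\beta+z_j^s+\N_j^{s/p}).
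\]
We insert these bounds into~\eqref{eq:localize} and divide by $\alpha_j^p$. Since $\N_j^{s/p}=o(\N_j)$, we obtain~\eqref{eq:master}.

\emph{Step 4: the $L^p$ norm.} Let $T\ge1$. On the annulus $T<r<2T$ we have $|\nabla U|^p\ge cT^{-n-a}$. By~\eqref{eq:hardy}, the part of this annulus where $|\psi_j|>U/4$ has measure at most $C\N_jT^{n+a}$. If $T^a\N_j$ is below a small constant, then $w_j^{x_j,\lambda_j}\ge U/4$ on half of the annulus. The integral of $(w_j^{x_j,\lambda_j})^p$ over the annulus is then at least $cT^{p-a}$. Summing over all such $T\in\{1,2,4,\dots\}$ and using $w_j\le u_j$, we get~\eqref{eq:masslower}. The last assertion follows from~\eqref{eq:decomp} and Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor:sequence}
If in addition $D_j/z_j^{\theta_1}\to\infty$, then
\[
 (1+o(1))D_j\le\Phi_*(\lambda_j),\qquad z_j^p\ge c\lambda_j^p\,\M(\Phi_*(\lambda_j)).
\]
\end{corollary}

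\begin{proof}
If $n\ge p^2$, then $\lambda_j\le Cz_j$ by~\eqref{eq:masslower}, and $b=1+\beta=\theta_0$. If $n<p^2$, then $b=a$ and $\theta_0=p$; in this case $z_j\lambda_j^\beta\le z_j^p+\lambda_j^a$, and~\eqref{eq:masslower} gives $\lambda_j^a\le Cz_j^a\N_j^{1-a/p}$. In both cases, for every $\eta>0$,
\[
 \lambda_j^b+z_j\lambda_j^\beta+z_j^s\le\eta\N_j+C_\eta z_j^{\theta_1}.
\]
So~\eqref{eq:master} becomes $(1+o(1))D_j+c\,\N_j\le\Phi_*(\lambda_j)$. The second claim follows from~\eqref{eq:masslower}, because $\M$ is nonincreasing and $\M(2t)\ge c\,\M(t)$.
\end{proof}

\section{Admissible powers and the second Sobolev constant}\label{sec:powers}

\subsection{Proof of Theorem~\ref{thm:powers}}

Since $1-t^{\theta/p}\asymp1-t$ on $[0,1)$, the power $\theta$ is admissible if and only if
\begin{equation}\label{eq:criterion}
 \D(u)\le C\|u\|_p^\theta\qquad\text{whenever }\|u\|_s=1.
\end{equation}

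\emph{The bound $\theta\le s$.} Let $\theta$ be admissible. Put $u_\lambda=u_{x,\lambda,R/\lambda}$, where $\Phi(x,\lambda)=\Phi_*(\lambda)$, and let $0\le h\le1$. The difference $(u_\lambda+h)^s-u_\lambda^s$ is at least $h^s$ and at least $shu_\lambda^{s-1}$. Also $\|u_\lambda+h\|_s\asymp1$ for small $\lambda$. Applying~\eqref{eq:criterion} to a multiple of $u_\lambda+h$ and using~\eqref{eq:test}, we find
\begin{equation}\label{eq:background}
 \Phi_*(\lambda)-C\lambda^b+c(h^s+h\lambda^\beta)\le C(\|u_\lambda\|_p+h)^\theta,
\end{equation}
where $\|u_\lambda\|_p\le C\lambda^{\min\{1,a/p\}}\log(1/\lambda)$. Letting first $\lambda\to0$ and then $h\to0$ gives $\theta\le s$.

\emph{Part (a).} Let $\theta\le\theta_1$. From the definitions,
\[
 \lambda^b\le C\Gamma_\theta(\lambda),\qquad
 \Gamma_\theta(\lambda)^{p/\theta}\asymp\lambda^p\M(\Gamma_\theta(\lambda)).
\]
Since $\M$ is nonincreasing and $\M(2t)\ge c\,\M(t)$, for $t>0$ we have, up to a change of constants,
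\begin{equation}\label{eq:gauge}
 t\le C\Gamma_\theta(\lambda)\quad\Longleftrightarrow\quad t^{p/\theta}\le C\lambda^p\M(t).
\end{equation}
Suppose that $\theta$ is admissible, and let $t=\Phi_*(\lambda)$. If $t<C_1\lambda^b$, then $t\le C\Gamma_\theta(\lambda)$. Otherwise Corollary~\ref{cor:test} and~\eqref{eq:criterion} give the right side of~\eqref{eq:gauge}, with the same conclusion.

Conversely, suppose that $\Phi_*\le C\Gamma_\theta$ and that~\eqref{eq:criterion} fails. Then there are normalized $u_j$ with $D_j/z_j^\theta\to\infty$. As $D_j\le1$, we have $z_j\to0$, and Corollary~\ref{cor:sequence} applies. With $t_j=\Phi_*(\lambda_j)>0$, it gives, together with~\eqref{eq:gauge},
\[
 D_j^{p/\theta}\le Ct_j^{p/\theta}\le C\lambda_j^p\M(t_j)\le Cz_j^p.
\]
This is a contradiction.

\emph{Part (b).} Let $\theta_0<\theta\le s$, and put $k=\beta\theta/(\theta-1)$. Both $k$ and $k/\theta$ are strictly decreasing in $\theta$. At $\theta=\theta_0$ they equal $b$ and $\min\{1,a/p\}$. Hence $\lambda^b=o(\lambda^k)$ and $\|u_\lambda\|_p=o(\lambda^{k/\theta})$.

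If $\theta$ is admissible, take $h=\eta\lambda^{k/\theta}$ in~\eqref{eq:background}. Since $k/\theta+\beta=k$, we get
\[
 \Phi_*(\lambda)\le(-c\eta+C\eta^\theta+o(1))\lambda^k.
\]
A small fixed $\eta$ gives the stated bound, because $\theta>1$.

Conversely, suppose that $\Phi_*(\lambda)\le-c\lambda^k$ and that $D_j/z_j^\theta\to\infty$ for some normalized $u_j$. Young's inequality gives $z_j\lambda_j^\beta\le\eta\lambda_j^k+C_\eta z_j^\theta$. For small $\eta$, \eqref{eq:master} then yields $D_j\le C(z_j^\theta+z_j^s)\le Cz_j^\theta$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:second}}

\emph{Part (a).} Constant functions give $B_\varepsilon\ge\operatorname{Vol}(M)^{-p/n}$. Let $t=\Phi_*(\lambda)\ge8\varepsilon/\kappa$. If $\lambda$ is not small, or if $t<C_1\lambda^b$, then $t/(\lambda^p\M(t))\le C$ by~\eqref{eq:gauge} with $\theta=p$. Otherwise we take $u$ from Corollary~\ref{cor:test}. It has $\kappa E(u)\le1$, so
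\[
 B_\varepsilon\ge\frac{\D(u)-\varepsilon E(u)}{\|u\|_p^p}\ge\frac{ct}{\lambda^p\M(t)}.
\]
This proves the lower bound.

If the upper bound fails, there are $\varepsilon_j>0$ and normalized $u_j$ with
\[
 D_j-\varepsilon_jE(u_j)>j\,\mathfrak b(\varepsilon_j/j)\,z_j^p.
\]
Then $z_j\to0$ and $D_j/z_j^p\to\infty$. Since $\theta_1\ge p$, Corollary~\ref{cor:sequence} applies. As $\kappa E(u_j)\to1$, it gives $\Phi_*(\lambda_j)\ge D_j/2\ge\varepsilon_j/j$ for large $j$, and hence
\[
 \frac{D_j}{z_j^p}\le\frac{C\,\Phi_*(\lambda_j)}{\lambda_j^p\,\M(\Phi_*(\lambda_j))}\le C\,\mathfrak b(\varepsilon_j/j).
\]
This contradicts the choice of $u_j$.

\emph{Part (b).} Now $b>p$ and $\theta_1>p$. By dominated convergence, the functions $u_\lambda$ above satisfy $\|u_\lambda\|_p^p\sim\lambda^p\|U\|_p^p$. So~\eqref{eq:test} gives $B_0\ge B_*$.

Suppose that $B_0>B_*$. Then $B_*<\infty$, and $B_0<\infty$ by Theorem~\ref{thm:powers}. Take normalized $u_j$ with $D_j/z_j^p\to B_0>0$. If $z_j\to0$ along a subsequence, Corollary~\ref{cor:sequence} and the last assertion of Proposition~\ref{prop:sequence} give $B_0\le B_*$, which is excluded. Hence a subsequence converges weakly to some $u\ne0$. By~\eqref{eq:lions} and the definition of $B_0$,
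\[
 1=\lim\bigl(\kappa E(u_j)+B_0z_j^p\bigr)\ge\kappa E(u)+B_0\|u\|_p^p+\sum_im_i^\nu\ge(\|u\|_s^s)^\nu+\sum_im_i^\nu.
\]
Since $\|u\|_s^s+\sum m_i=1$, $\nu<1$ and $u\ne0$, there are no atoms and equality holds throughout. Thus $u$ is an extremizer.\qed

\section{Curvature criteria}\label{sec:curvature}

\subsection{Linear and quadratic terms}

In normal coordinates at $x$, let $J_k$ be the homogeneous part of degree $k$ of $\sqrt{\det g}$. Let $S_k$, $\Ric_k$, $W_k$ and $\Rm_k$ be the homogeneous parts of degree $k-2$ of the curvatures. All of these are polynomials of weight $k$ in the $g_i$. A bar denotes the mean over the unit sphere, and $\equiv$ denotes equality of the parts that are linear in the $g_i$. The Jacobi equation and its trace give
\begin{equation}\label{eq:jacobi}
 \Rm_k(\cdot,y,\cdot,y)\equiv-\tfrac12k(k+1)g_k,\qquad
 \Ric_k(y,y)\equiv-k(k+1)J_k.
\end{equation}

Put $\mathsf E_k=\kappa\int r^k|\nabla U|^p$ for $k<a$, and $\mathsf E_a=\lim_{T\to\infty}(\kappa/\log T)\int_{\BB_T}r^a|\nabla U|^p$. For $2\le\ell\le m$, let $f_\ell\in r\Sy_\ell$ be the radial solution of
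\[
 \LL_\ell f_\ell=r^{\ell-1},
\]
which exists and is unique by Appendix~\ref{app:solve}. Define
\begin{equation}\label{eq:gamma}
 \gamma_\ell(n,p)=\frac\kappa{\mathsf E_{2\ell}}\int r^{\ell-1}f_\ell|\nabla U|^p\quad(2\ell<a),\qquad
 \gamma_\ell(n,p)=\lim_{r\to\infty}\frac{f_\ell(r)}{r^{\ell+1}}\quad(2\ell=a).
\end{equation}

\begin{lemma}\label{lem:terms}
Let $1\le\ell\le m$ and $k=2\ell$.
\begin{enumerate}[label=(\roman*)]
\item One has $P_\ell\equiv\mathsf c_\ell\overline{S_k}$, where $\mathsf c_\ell=\dfrac{p\,\mathsf E_k}{2(n+k)(n+k-2)}$.
\item Suppose that $\ell\ge2$, that $g_i=0$ for $i<\ell$, and that $J_\ell=r^\ell Y(\omega)$ is harmonic. Then
\begin{equation}\label{eq:quadratic}
 P_\ell=p\,\mathsf E_k\Bigl(-\frac{k+1}{n+k}\,\overline{J_k}+\frac{\ell^2}2\gamma_\ell(n,p)\,\overline{Y^2}\Bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $k<a$. The beta integral gives $\nu\int r^kU^s=\frac{(p-1)(a-k)}{n+k}\mathsf E_k$. By the Gauss lemma, $\mathbf G^{-1}\nabla U=\nabla U$. So the terms of~\eqref{eq:formal} that contain no corrector see the metric only through its volume element, and $J_k$ contributes to $P_\ell$ the amount
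\begin{equation}\label{eq:volume}
 \overline{J_k}\Bigl(\nu\int r^kU^s-\mathsf E_k\Bigr)=-\frac{p(k+1)}{n+k}\,\mathsf E_k\,\overline{J_k}.
\end{equation}
If $k\le m$, the corrector $\varphi_k$ contributes $p\int(U^{s-1}\varphi_k-\kappa|U'|^{p-2}U'\partial_r\varphi_k)$, which is zero by~\eqref{eq:U}.

These are the only linear terms. The contracted Bianchi identity gives $\dv(\Ric_ky)\equiv\frac k2S_k$. Integrating over $\BB_1$ and using~\eqref{eq:jacobi}, we find
\[
 \overline{J_k}\equiv-\frac{\overline{S_k}}{2(k+1)(n+k-2)}.
\]
This proves (i).

In (ii) we have $\varphi_i=0$ for $i<\ell$. Since $\overline Y=0$, the series $\mathbf A-1$ has no terms of order at most $\ell$. Thus $h_\ell=\kappa|U'|^{p-2}U'\partial_rJ_\ell$, and $\varphi_\ell=\ell U'f_\ell Y$ by~\eqref{eq:Lell}. The terms of weight $2\ell$ that contain $\varphi_\ell$ add up to
\[
 p\int J_\ell\bigl(U^{s-1}\varphi_\ell-\kappa|U'|^{p-2}U'\partial_r\varphi_\ell\bigr)-\frac p2Q(\varphi_\ell)
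 =\frac p2\int h_\ell\varphi_\ell=\frac{p\ell^2}2\,\mathsf E_k\gamma_\ell\,\overline{Y^2}.
\]
Here we integrated by parts; the boundary terms are $O(r^{n-k})$ at zero and $O(r^{k-a})$ at infinity. Adding~\eqref{eq:volume} proves (ii).

If $k=a$, we perform the same computations on $\BB_T$ and divide by $\log T$. The mass terms and the boundary terms stay bounded. The right side of~\eqref{eq:volume} remains correct, because $p(a+1)=n+a$.
\end{proof}

Part (i) gives $P_1=\mathsf c_1S$. Let $m\ge2$. At a point where $S=0$, part (ii) applies with $\ell=2$ and $Y=-\frac16\Ric(\omega,\omega)$. At such a point $|\Rm|^2=|W|^2+\frac4{n-2}|\Ric|^2$, and
\[
 \overline{Y^2}=\frac{|\Ric|^2}{18n(n+2)},\qquad
 \overline{J_4}=\frac{8|\Ric|^2-3|\Rm|^2-18\Delta S}{360n(n+2)};
\]
the second formula is Gray's expansion~\cite{Gray}. Substitution into~\eqref{eq:quadratic} gives $P_2=c_2\mathcal Q$, with
\begin{equation}\label{eq:Lambda}
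 c_2=\frac{p\,\mathsf E_4}{24n(n+2)(n+4)},\qquad
 \Lambda_{n,p}=\frac83\bigl(1-(n+4)\gamma_2(n,p)\bigr)-\frac4{n-2}.
\end{equation}
An invariant of weight four that vanishes wherever $S=0$ is a multiple of $S^2$. This proves~\eqref{eq:P12}.

For $p=2$ one finds $f_2=(r^3+3r)/(4(n-2))$ and $\gamma_2=(2n-7)/(2(n-2)(n+4))$. Then $\Lambda_{n,2}=0$, as conformal invariance requires.

\begin{lemma}[Comparison with $p=2$]\label{lem:gamma}
If $p\ge3$ and $2\le\ell\le m$, then
\[
 \gamma_\ell(n,p)<\frac1{d_\ell+(\ell+1)^2}\le\gamma_\ell(n,2).
\]
\end{lemma}

The proof is in Appendix~\ref{app:gamma}. Note that here $n\ge12$ and $2\ell\le n/p<n/2$. Since $n/2$ is the value of $b$ for the exponent $2$, both $\gamma_\ell$ and $P_\ell$ are defined for that exponent.

For a homogeneous harmonic polynomial $H$ of degree $\ell\ge2$, consider the scalar-flat metric
\[
 g^H=(1+H)^{4/(n-2)}|dy|^2
\]
near the origin. Its Taylor coefficients in normal coordinates satisfy $g_i^H=0$ for $i<\ell$, and $g_\ell^H$ is linear in $H$. Moreover, $\Ric_\ell=-2\nabla^2H$.

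\begin{lemma}\label{lem:negative}
If $p\ge3$, $2\le\ell\le m$ and $H\ne0$, then $P_\ell<0$ at the origin for the metric $g^H$. In particular, $\Lambda_{n,p}>0$ whenever $p\ge3$ and $m\ge2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:jacobi}, $J_\ell=\frac{2(\ell-1)}{\ell+1}H$. So~\eqref{eq:quadratic} applies, with $Y\ne0$.

Take first the exponent $2$. The metric is scalar-flat and conformal to the Euclidean one. By conformal covariance of the conformal Laplacian and~\eqref{eq:euclid}, $\D(u)\le0$ for all $u$ supported near the origin. The local estimate~\eqref{eq:test} with $T=R/\lambda$ then gives $\Phi(0,\lambda)\le C\lambda^{n/2}$. For $i<\ell$ the nonlinear terms of $P_i$ and of $S_{2i}$ vanish, so $P_i=0$ by Lemma~\ref{lem:terms}(i). As $2\ell<n/2$, it follows that $P_\ell\le0$.

Thus the bracket in~\eqref{eq:quadratic} is nonpositive for the exponent $2$. It depends on the exponent only through $\gamma_\ell$, so it is negative for $p\ge3$ by Lemma~\ref{lem:gamma}. For $\ell=2$ this reads $-c_2\Lambda_{n,p}|\Ric|^2<0$.
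\end{proof}

\subsection{Proof of Theorem~\ref{thm:ppower}}

By Theorem~\ref{thm:powers}, $p$ is admissible if and only if $\Phi_*\le C\Gamma_p$. Here $\Gamma_p=\lambda^{\min\{p,a\}}$, multiplied by $\log(1/\lambda)$ when $a=p$. A term of~\eqref{eq:Phi} with $2\ell\ge p$ occurs only if $a\ge p$, and it carries a logarithm only if $a=p$. Such terms are $O(\Gamma_p)$ and can be dropped. What remains are exactly the terms with
\[
 2\ell<p\qquad\text{and}\qquad 2\ell\le a,
\]
and the second condition means $n\ge(2\ell+1)p-2\ell$. For each of them, $\Gamma_p=o(\lambda^{2\ell}L_\ell)$.

In (a) no term remains. In (b) only $c_1S\lambda^2L_1$ remains, so the criterion is $S\le0$.

In (c) we have $\Lambda_{n,p}>0$ by Lemma~\ref{lem:negative}, and the criterion is
\[
 c_1S\lambda^2+(c_2\mathcal Q+c_3S^2)\lambda^4L_2\le C\Gamma_p\qquad\text{on $M$, for small }\lambda.
\]
It forces $S\le0$. The term containing $S^2$ is $o(|S|\lambda^2)$ uniformly on $M$. For $c'>0$, consider the statement that, for some $C$ and all small $\lambda$,
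\[
 \mathcal Q\,L_2(\lambda)\le c'|S|\lambda^{-2}+C\lambda^{-4}\Gamma_p(\lambda)\qquad\text{on }M.
\]
Replacing $\lambda$ by a fixed multiple shows that this statement does not depend on $c'$. When $S\le0$, it is therefore equivalent to the criterion. Finally, for fixed small $\lambda_0$ and $t$ in a bounded interval,
\[
 \inf_{0<\lambda<\lambda_0}\frac{t\lambda^{-2}+\lambda^{-4}\Gamma_p(\lambda)}{L_2(\lambda)}\asymp\varpi(t),
\]
as one sees by balancing the two terms; both sides vanish at $t=0$. So the statement is equivalent to $\mathcal Q\le C\varpi(|S|)$.\qed

\subsection{Proof of Theorem~\ref{thm:weyl}}

The hypothesis implies $S\le0$. By Theorem~\ref{thm:powers}, it suffices to prove $\Phi_*\le C\Gamma_{\theta_1}$. If $m\le1$, then $\Phi_*\le0$. If $m\ge2$ and $p<3$, then $a\ge4>p$. In this case $n>p^2$ and $\Phi_*\le C\lambda^4$, while $\theta_1=\min\{s,n/p\}\le p+1<4$.

We may therefore assume $m\ge2$ and $p\ge3$, so that $n\ge12$. We show that
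\begin{equation}\label{eq:goal}
 \Phi(x,\lambda)\le C\lambda^b.
\end{equation}
Below, sums over $k$ run over the integers $2\le k\le b$, and we use fixed norms on the finite-dimensional spaces involved. Put
\[
 \Sigma=\sum_k\lambda^k|S_k|,\qquad\mathsf g=\sum_k\lambda^k|g_k|,\qquad\Xi=\Sigma+\mathsf g^2+\lambda^b.
\]
Both $\Sigma$ and $\mathsf g$ are $O(\lambda^2)$.

\emph{Step 1: the scalar curvature terms.} We have $\int_0^1t^{n+k-3}(1-t^2)\,dt=2/((n+k)(n+k-2))$. Taylor expansion of $S$ in normal coordinates and~\eqref{eq:tail} therefore give
\[
 \sum_{\ell=1}^m\mathsf c_\ell\overline{S_{2\ell}}\,\lambda^{2\ell}L_\ell
 =\frac{p\kappa\lambda^2}4\int_{\BB_{R/\lambda}}r^2|\nabla U|^p\int_0^1t^{n-1}(1-t^2)S(t\lambda y)\,dt\,dy+O(\lambda^b).
\]
The kernel is positive and $S\le0$. Keeping only $1<r<2$, we bound the first term on the right by $-c\lambda^2\int_{\BB_{1/2}}|S(\lambda y)|\,dy$. All norms on polynomials of bounded degree are equivalent, so
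\begin{equation}\label{eq:linear}
 \sum_{\ell=1}^m\mathsf c_\ell\overline{S_{2\ell}}\,\lambda^{2\ell}L_\ell\le-c\Sigma+C\lambda^b.
\end{equation}

\emph{Step 2: splitting the jet of the metric.} Let $\mathcal K_k\subset\mathcal G_k$ be the kernel of the linear part of $(S_k,W_k)$. We claim that
\[
 \mathcal K_k=\{g_k^H:H\text{ harmonic and homogeneous of degree }k\}.
\]
The inclusion $\supset$ is clear. Let $h\in\mathcal K_k$. Since $n\ge4$, the Bianchi identity shows that the linearized Ricci tensor of $h$ is a trace-free Codazzi tensor. It therefore equals $-2\nabla^2H$ for some $H$ as above. Then $h$ and $g_k^H$ have the same linearized curvature, and they coincide by~\eqref{eq:jacobi}. This proves the claim. In particular, the spaces $\mathcal K_k$ are pairwise inequivalent irreducible representations of $O(n)$.

Write $g_k=g_k'+g_k''$, with $g_k'\in\mathcal K_k$ and $g_k''$ in a fixed complement, and put $\mathsf h=\sum_k\lambda^k|g_k''|$. The linear part of $(S_k,W_k)$ is injective on that complement. Hence
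\[
 \mathsf h\le C\Bigl(\Sigma+\sum_k\lambda^k|W_k|+\mathsf g^2\Bigr).
\]
By Taylor's theorem and the hypothesis,
\[
 \Bigl(\sum_k\lambda^k|W_k|\Bigr)^2\le C\lambda^4\sup_{B(x,\lambda)}|W|^2+C\lambda^{2b}
 \le C\lambda^4\sup_{B(x,\lambda)}|S|+C\lambda^{2b}\le C\lambda^2(\Sigma+\lambda^b).
\]
Thus $\mathsf h^2\le C\lambda^2\Xi$. The terms of $\mathsf g$ with $k>m$ are $O(\lambda^{b/2})$. For small $\lambda$ we conclude that
\begin{equation}\label{eq:Xi}
 \Xi\le C\Bigl(\Sigma+\sum_{\ell=2}^m\lambda^{2\ell}|g_\ell'|^2+\lambda^b\Bigr),\qquad
 \mathsf g\mathsf h+\mathsf g^3\le C\lambda\Xi.
\end{equation}

\emph{Step 3: the nonlinear terms.} By Lemma~\ref{lem:terms}(i), the invariant $P_\ell-\mathsf c_\ell\overline{S_{2\ell}}$ has no linear part, and it is zero for $\ell=1$. For $\ell\ge2$, its quadratic part is an $O(n)$-invariant quadratic form of weight $2\ell$. By Schur's lemma this form does not couple different spaces $\mathcal K_k$. Its restriction to $\bigoplus_k\mathcal K_k$ therefore depends only on the component in $\mathcal K_\ell$. Its value at $g_\ell^H$ is the value of $P_\ell$ for the metric $g^H$, so it is negative definite on $\mathcal K_\ell$ by Lemma~\ref{lem:negative}. Consequently,
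\[
 \lambda^{2\ell}\bigl(P_\ell-\mathsf c_\ell\overline{S_{2\ell}}\bigr)\le-c\lambda^{2\ell}|g_\ell'|^2+C(\mathsf g\mathsf h+\mathsf g^3).
\]
We multiply by $L_\ell\in[1,\log(1/\lambda)]$, sum over $\ell$, and use~\eqref{eq:linear} and~\eqref{eq:Xi}. The result is
\[
 \Phi(x,\lambda)\le-c\,\Xi+C\lambda\log(1/\lambda)\,\Xi+C\lambda^b.
\]
For small $\lambda$ this gives~\eqref{eq:goal}.\qed

\appendix
\section{One-dimensional estimates}\label{app}

\subsection{Nondegeneracy}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The form $Q$ is diagonal with respect to spherical harmonics, so we treat one component at a time.

Let $\psi=U'fY$, with $Y$ of degree $\ell\ge1$ and of unit $L^2$ norm. The angular energy is finite, so $\int\w f^2r^{-2}dr<\infty$. Hence $\w f^2/r$ tends to zero along sequences at both ends of $(0,\infty)$. Since $|U''/U'|\le C/r$, this justifies the integration by parts in
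\[
 Q(\psi)=\kappa\int_0^\infty\bigl((p-1)f'^2+d_\ell r^{-2}f^2\bigr)\w\,dr.
\]
For $f\ne0$, the right side vanishes only if $\ell=1$ and $f$ is constant. That case is excluded by $\psi\perp Z$.

Now let $\psi=Uf(\tau)$ be radial. Under $U^sdy$, the variable $\tau$ has the beta distribution with parameters $n/q$ and $n/p$; let $\mathbb E$ denote its expectation. Integration by parts and~\eqref{eq:U} give
\[
 Q(\psi)=\kappa(p-1)\int|U'|^{p-2}U^2(\partial_rf)^2-(s-p)\int U^sf^2
 =(s-p)\,\mathbb E\Bigl[\frac{\tau(1-\tau)}nf_\tau^2-f^2\Bigr].
\]
The boundary term $r^{n-1}|U'|^{p-1}Uf^2$ vanishes along sequences at both ends, because $f\in L^2(\mu)$. The Jacobi polynomials $\pi_k$ for this distribution satisfy
\[
 \mathbb E[\tau(1-\tau)f_\tau\pi_k']=k(k+n-1)\,\mathbb E[f\pi_k].
\]
The condition $\psi\perp Z$ says that $f$ is orthogonal to $\pi_0$ and $\pi_1$. Bessel's inequality for the orthogonal family $(\pi_k')_{k\ge1}$ then gives $\mathbb E[\tau(1-\tau)f_\tau^2]\ge2(n+1)\mathbb Ef^2$. Hence $Q(\psi)>0$ unless $f=0$.
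\end{proof}

\subsection{Solvability}\label{app:solve}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Since $k<\min\{a,n\}$, the integrals $\int hZ_i$ converge. We subtract a combination of the functions $U^{s-2}Z_i\in\mathcal H_k$ so that all these integrals vanish. It then suffices to solve $\LL\varphi=h$ in $\mathcal C_k$. Indeed, $Z_i\in\mathcal C_k$ and $\LL Z_i$ is a multiple of $U^{s-2}Z_i$, so we can arrange $\varphi\perp Z$ afterwards. We treat each spherical harmonic separately, by a formula that depends only on its degree $\ell$. This makes the map linear and equivariant.

For $\ell\ge1$, by~\eqref{eq:Lell} we must solve $\LL_\ell f=\tilde h$ with a radial $\tilde h\in r^{-1}\Sy_k$. If $f\in r\Sy_k$, then $U'fY\in\mathcal C_k$. Recall that $\w=cr^{n+q-1}(1+r^q)^{-n}$, which behaves like $r^{-a-1}$ at infinity.

If $\ell=1$, then $d_1=0$ and $\int_0^\infty\w\tilde h\,dr=0$. We define $f$ by $f(1)=0$ and
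\[
 (p-1)\w f'=-\int_0^r\w\tilde h\,dt=\int_r^\infty\w\tilde h\,dt.
\]
Then $f'\in\Sy_k$, and $f\in r\Sy_k$ because $k\ge2$.

If $\ell\ge2$, the homogeneous equation reads
\[
 (r\partial_r)^2f+(n+q-2-nq\tau)\,r\partial_rf=\frac{d_\ell}{p-1}f.
\]
In the variable $r^q$ it has regular singular points at $0$ and $\infty$. As powers of $r$, its exponents satisfy
\[
 \alpha_0^+>0,\quad\alpha_0^-=2-n-q-\alpha_0^+,\qquad
 \alpha_\infty^-<0,\quad\alpha_\infty^+=a+2-\alpha_\infty^-.
\]
Let $v_0$ be the solution asymptotic to $r^{\alpha_0^+}$ at zero, and $v_\infty$ the solution asymptotic to $r^{\alpha_\infty^-}$ at infinity. By the maximum principle no nonzero solution vanishes at both ends, so they are independent. Hence $v_0$ has exponent $\alpha_\infty^+$ at infinity and $v_\infty$ has exponent $\alpha_0^-$ at zero. These asymptotics hold with relative errors of power size and can be differentiated. For a suitable constant $c_*\ne0$, a solution is
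\[
 f=c_*\Bigl(v_\infty\int_0^rv_0\tilde h\,\w\,dt+v_0\int_r^\infty v_\infty\tilde h\,\w\,dt\Bigr).
\]
Since $\alpha_0^-<1-k<\alpha_0^+$ and $\alpha_\infty^-<1+k<\alpha_\infty^+$, the integrals converge and $f\in r\Sy_k$. The same inequalities show that $f$ is the only solution in $r\Sy_k$.

If $\ell=0$, then $\LL\varphi=-r^{1-n}(\mathsf P\varphi')'-(s-1)U^{s-2}\varphi$, where $\mathsf P=\kappa(p-1)r^{n-1}|U'|^{p-2}$. This coefficient behaves like $r^{n+1-q}$ at zero and like $r^{a+1}$ at infinity. Let $z=Z_{n+1}$, and let $\tilde z$ be a second radial solution with $\mathsf P(z\tilde z'-z'\tilde z)=1$. Near both ends, $\tilde z=z\int dr/(\mathsf Pz^2)$. Thus $\tilde z=O(r^{-n})$ and $\tilde z'=O(r^{q-1-n})$ at zero, while $\tilde z$ tends to a constant at a power rate at infinity. Put
\[
 \varphi=z\int_1^r\tilde zh\,t^{n-1}dt-\tilde z\int_0^rzh\,t^{n-1}dt.
\]
Then $\LL\varphi=h$, and $\varphi'$ is given by the same formula with $z',\tilde z'$ in front of the integrals. At zero, $h=O(r^{-k})$ and $z'=O(r^{q-1})$, so $\varphi=O(r^{-k})$ and $\varphi'=O(r^{q-1-k})$. At infinity we replace $\int_0^r$ by $-\int_r^\infty$, using $\int hZ_{n+1}=0$, and find that $\varphi$ is a constant multiple of $r^{k-a}$ up to $O(r^{k-a-\epsilon})$. These estimates persist under $r\partial_r$. Hence $\varphi\in\mathcal C_k$.
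\end{proof}

\subsection{Bounds for the quadratic coefficient}\label{app:gamma}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Write $d=d_\ell$ and $\gamma=\gamma_\ell(n,p)$. We first show, for any exponent $p$ with $2\le\ell\le m$, that
\begin{equation}\label{eq:gammabounds}
 \frac1{d+(p-1)(\ell+1)^2}\le\gamma\le\frac1d\Bigl(1-\frac{(\ell+1)^2}{(\ell+1)^2+\mathsf v+d/(p-1)}\Bigr),
\end{equation}
where $\mathsf v=(n+q+2\ell)(a-2\ell)/(n+1)$. If $2\ell=a$, then $\mathsf v=0$ and the two bounds agree. Comparing leading terms at infinity in $\LL_\ell f_\ell=r^{\ell-1}$ shows that $\gamma$ equals their common value.

Let $2\ell<a$, and let $\langle\cdot\rangle$ be the mean with respect to $r^{2\ell}\w\,dr$. Put $u=r^{-\ell-1}f_\ell$ and $v=r^{-\ell}f_\ell'$. Testing the equation with $f_\ell$ and with $r^{\ell+1}$ gives
\[
 \gamma=\langle u\rangle=(p-1)\langle v^2\rangle+d\langle u^2\rangle,\qquad
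 1=(p-1)(\ell+1)\langle v\rangle+d\langle u\rangle.
\]
The lower bound follows from the Cauchy--Schwarz inequality.

For the upper bound, integration by parts gives $\langle v\rangle=-\langle uX\rangle$, where
\[
 X=\ell+r\w'/\w=n+\ell+q-1-nq\tau.
\]
Under $\langle\cdot\rangle$, the variable $\tau$ has the beta distribution with parameters $(n+q+2\ell)/q$ and $(a-2\ell)/q$. Hence $X$ has mean $-(\ell+1)$ and variance $\mathsf v$. For every real $t$,
\[
 \gamma=\langle2u-du^2-(p-1)v^2\rangle
 \le\frac{t^2}{p-1}+\langle2u(1+tX)-du^2\rangle
 \le\frac{t^2}{p-1}+\frac{\langle(1+tX)^2\rangle}d.
\]
Minimizing over $t$ completes the proof of~\eqref{eq:gammabounds}.

For the exponent $2$, the lower bound in~\eqref{eq:gammabounds} is the second inequality of the lemma. For $p\ge3$ we have $a<n$, $q<p$ and $d\ge n+1$, so
\[
 \mathsf v\le\frac{(n+q)(n-p)}{(n+1)(p-1)}<\frac d{p-1}.
\]
Hence $\mathsf v+d/(p-1)<d$, and the upper bound in~\eqref{eq:gammabounds} is strictly less than $1/(d+(\ell+1)^2)$.
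\end{proof}

\end{document}
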